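\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\allowdisplaybreaks

\title{A short derivation of higher order Painlev\'{e} systems from Drinfeld-Sokolov hierarchies of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suzuki showed that the Drinfeld-Sokolov (DS) hierarchy for the partition $(n+1,n+1)$ has a coupled sixth Painlev\'{e} system as a similarity reduction.
We give an elementary proof.
One diagonal of the Lax equation is a nearest-neighbour chain whose Hamiltonian can be read off, and this Hamiltonian telescopes to the coupled sixth Painlev\'{e} Hamiltonian.
The partitions $(n,n,1)$, $(2n,1)$ and $(2n-1,1)$ are also treated.
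\end{abstract}

% Section 1
\section{Introduction}

Painlev\'{e} equations have been known as similarity reductions of soliton equations since the work of Ablowitz and Segur \cite{AS}.
A large supply of soliton equations comes from the DS hierarchies \cite{DS,GHM}, which in type $A$ are labelled by partitions.
Extending the fourth order cases of \cite{FS1}, Suzuki \cite{S1} obtained from them the systems of order $2n$ in Table 1.
\begin{equation*}\begin{tabular}{|c|c|c|c|c|}
	\multicolumn{5}{c}{{\bf Table 1.} The reductions found in \cite{S1}}\\\hline
	Partition& $(n+1,n+1)$& $(n,n,1)$& $(2n,1)$& $(2n-1,1)$\\\hline
	System& $P_{(n+1,n+1)}$& $P_{(n+1,n+1)}$& $P_{(2n+2)}$& $P_{(2n+1)}$\\\hline
	In \cite{S1}& Thms.~3.2, 3.3& Thm.~A.1& Thm.~A.2& Thm.~A.3\\\hline
	Here& Thms.~\ref{Thm:Ham}, \ref{Thm:Main}& Thm.~\ref{Thm:nn1}& Thm.~\ref{Thm:m1}& Thm.~\ref{Thm:m1}\\\hline
\end{tabular}\end{equation*}
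The main theorem of \cite{S1} is the first column.
The system $P_{(n+1,n+1)}$ reads
\begin{equation*}
	\frac{dq_i}{dt} = \frac{\partial H}{\partial p_i},\quad
	\frac{dp_i}{dt} = -\frac{\partial H}{\partial q_i}\quad (i=1,\ldots,n),
\end{equation*}
where
\begin{equation}\label{Eq:H}\begin{split}
	t(t-1)H &= \sum_{j=1}^{n}\Bigl\{q_j(q_j-1)(q_j-t)p_j^2 + \Bigl(\eta-\sum_{l\neq j}\alpha_{2l-1}\Bigr)(q_j-1)(q_j-t)p_j\\
	&\qquad\quad - \sigma_jq_j(q_j-t)p_j - (\tau_j-1)q_j(q_j-1)p_j + \alpha_{2j-1}\eta q_j\Bigr\}\\
	&\quad + \sum_{1\leq j<l\leq n}(q_j-1)(q_l-t)\bigl\{(q_j+q_l)p_jp_l+\alpha_{2j-1}p_l+\alpha_{2l-1}p_j\bigr\}.
\end{split}\end{equation}
In the first line $l$ runs over $1,\ldots,n+1$, and
\begin{equation*}
	\sigma_j = \sum_{i=0}^{j-1}\alpha_{2i},\quad
	\tau_j = \sum_{i=j}^{n}\alpha_{2i},\quad
	\sum_{i=0}^{2n+1}\alpha_i = 1.
\end{equation*}

The derivation in \cite{S1} expands the dressing operator to second order and eliminates all but half of its first order coefficients $w_j$.
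After this, the equation for each unknown contains all the others.
A Hamiltonian is then exhibited; its verification and its transformation into \eqref{Eq:H} are not written out.
Recently Suzuki \cite{S3} gave a detailed proof of a Hamiltonian form for the more general partitions $(n+1,\ldots,n+1)$.
It uses a Lie-Poisson bracket, a gauge transformation to the Borel subalgebra, and a comparison of the brackets in the two gauges.

Our proof keeps all the $w_j$, and has three steps.
\begin{enumerate}
\item The first superdiagonal of the Lax equation is a chain in which only neighbours interact.
One $3\times3$ block is enough to write it down.
\item The right-hand sides of the chain are the partial derivatives of a single sum, so the chain is Hamiltonian by inspection.
\item The coefficients which express the chain variables through $p_1,\ldots,p_n$ are step functions of the site.
Hence the sum telescopes, and the result is \eqref{Eq:H}.
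\end{enumerate}
No second order coefficient and no Poisson bracket is computed, and the parameters are arbitrary.
We take only definitions from the literature.
The Lax pair and the symmetries studied in \cite[Section 4]{S1} are not discussed.

\begin{remark}
The closest predecessor of our chain is the $q$-difference system of \cite[Section 3]{S2}, which is written in the same variables and is also of nearest-neighbour type.
Equations \eqref{Eq:Chain_qr} below are its differential counterpart.
Their shape recalls the dressing chain \cite{Adl,VS}.
The expressions \eqref{Eq:r} and \eqref{Eq:lambda} occur in the entries of the Lax matrix of \cite[Section 4.1]{S1}.
Our contribution is to prove the theorem through the chain, by steps 2 and 3.
\end{remark}

\begin{remark}
Tsuda \cite{T} found $P_{(n+1,n+1)}$ independently, from the UC hierarchy and a Schlesinger system; see also \cite[Section 2]{GIL}.
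That approach is connected with the DS hierarchy by a Laplace transformation \cite{FS2}.
\end{remark}

\begin{remark}
A factor $1/2$, a sign and the order of two parameters are misprinted in the arXiv version of \cite{S1}.
We prove the corrected statements and point out each change where it occurs.
\end{remark}

Section \ref{Sec:DS} states the similarity reduction in matrix form, and Section \ref{Sec:Main} proves the main theorem.
The remaining columns of Table 1 are proved in Appendix \ref{Sec:Other}.

% Section 2
\section{DS hierarchy}\label{Sec:DS}

This section recalls the setting of \cite{S1} in terms of infinite matrices.

\subsection{Affine Lie algebra}

Fix a period $L$.
Let $E_{j,l}$ be the $\mathbb{Z}\times\mathbb{Z}$ matrix with $1$ at the positions $(j,l)+\mathbb{Z}(L,L)$ and $0$ elsewhere.
The Chevalley generators and the scaling element of $\mathfrak{g}(A^{(1)}_{L-1})$ are represented by
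\begin{equation*}
	e_j = E_{j,j+1},\quad
	f_j = E_{j+1,j},\quad
	\alpha_j^{\vee} = E_{j,j}-E_{j+1,j+1},\quad
	d = \mathrm{diag}\bigl(-\lfloor\tfrac{j-1}{L}\rfloor\bigr)_{j\in\mathbb{Z}}.
\end{equation*}
This representation forgets only the centre, which does not enter the theorems.
An element $h$ of the Cartan subalgebra becomes a diagonal matrix with $h_j-h_{j+1}=(h|\alpha_j^{\vee})$.
The $\mathfrak{b}_{+}$-component $X_{+}$ of $X$ becomes its upper triangular part, diagonal included.

\subsection{DS hierarchy and similarity reduction}

A partition of $L$ provides commuting elements $\Lambda_1,\Lambda_2,\ldots$ and a grading operator $\vartheta$ with $[\vartheta,\Lambda_k]=d_k\Lambda_k$.
In all our cases $d_1=1$.
Let $\rho$ be a constant Cartan element commuting with every $\Lambda_k$, and put $D=\vartheta-\rho=\mathrm{diag}(D_j)$.

The unknown is a periodic lower unitriangular matrix $G$, denoted by $\exp W$ in \cite{S1}.
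We write
\begin{equation*}
	\bar{G} = G^{-1},\quad
	w_j = -G_{j+1,j} = \bar{G}_{j+1,j},\quad
	B_k = (G\Lambda_k\bar{G})_{+}.
\end{equation*}
The hierarchy is defined by $\partial_k-B_k=G(\partial_k-\Lambda_k)\bar{G}$, where $\partial_k=\partial/\partial t_k$.
The similarity condition asks that $G$ commute with $D-\sum_kd_kt_k\partial_k$.
Set $(t_1,t_2,t_3,\ldots)=(s,1,0,\ldots)$ and $B=B_1$, and let a prime denote $d/ds$.
The similarity reduction is the compatibility condition
\begin{equation}\label{Eq:SR}
	\mathcal{M}' = [B,\mathcal{M}],\quad
	\mathcal{M} = D - sB - d_2B_2.
\end{equation}

Write $\mathcal{M}=\kappa-\Phi$, where $\kappa=\mathrm{diag}(k_j)$ and $\Phi$ is strictly upper triangular.
Then \eqref{Eq:SR} says that the $k_j$ are constant and
\begin{equation}\label{Eq:Lax}
	\Phi_{j,l}' = [B,\Phi]_{j,l} + (k_j-k_l)B_{j,l}.
\end{equation}
With $\varphi_j=\Phi_{j,j+1}$ and $b_j=B_{j,j}$, the first superdiagonal is
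\begin{equation}\label{Eq:Super}
	\varphi_j' = (b_j-b_{j+1})\varphi_j + (k_j-k_{j+1})B_{j,j+1}.
\end{equation}
The trace over one period is invariant under conjugation by $G$ and vanishes on $\Lambda_1$.
Hence
\begin{equation}\label{Eq:Trace}
	b_1 + \cdots + b_L = 0.
\end{equation}
We always work on a domain where the denominators in our changes of variables do not vanish.

% Section 3
\section{Derivation of the system $P_{(n+1,n+1)}$}\label{Sec:Main}

Let $n\geq1$ and $m=n+1$.
For the partition $(m,m)$ we have $L=2m$, $d_2=1$ and
\begin{equation*}
	\Lambda_1 = \sum_{i=1}^{m}E_{2i-1,2i+1},\quad
	\Lambda_2 = \sum_{i=1}^{m}E_{2i,2i+2},\quad
	D_{j+2} = D_j-1.
\end{equation*}
Introduce the periodic constants $c_{2i-1}=D_{2i-1}-k_{2i-1}$ and $c_{2i}=D_{2i-1}-k_{2i}$, and the parameters
\begin{equation*}
	\alpha_j = \frac{k_j-k_{j+1}}{m},\quad
	\eta = -\frac{1}{m}\sum_{i=0}^{n}c_{2i+1}.
\end{equation*}
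These are the parameters of \cite{S1}: there $\kappa=\vartheta-\sum\kappa_j\alpha_j^{\vee}$ and $\rho=\rho_1\sum\alpha_{2i+1}^{\vee}$, so that $-c_{2i+1}=\rho_1+\kappa_{2i}-\kappa_{2i+1}$.
We have $\alpha_0+\cdots+\alpha_{2n+1}=1$ and
\begin{equation}\label{Eq:c}
	m\alpha_{2i-1} = c_{2i}-c_{2i-1},\quad
	m\alpha_{2i} = c_{2i+1}-c_{2i}+1.
\end{equation}

\subsection{Similarity reduction as a chain}

\begin{lemma}\label{Lem:Chain}
The variables $x_i=w_{2i-1}$ and $v_i=w_{2i}$ $(i\in\mathbb{Z}/m\mathbb{Z})$ satisfy
\begin{gather}
	s(sv_i-v_{i-1})' = x_i(s^2v_i^2-v_{i-1}^2) + c_{2i}sv_i - c_{2i-1}v_{i-1},\label{Eq:Chain_v}\\
	s(x_{i+1}'-sx_i') = v_i(s^2x_i^2-x_{i+1}^2) + c_{2i}sx_i - c_{2i+1}x_{i+1},\label{Eq:Chain_x}\\
	\sum_{i=0}^{n}v_i(x_{i+1}-sx_i) = m\eta.\label{Eq:Rel}
\end{gather}
\end{lemma}

\begin{proof}
An entry $1$ of $\Lambda_k$ at $(j,j+2)$ contributes to $G\Lambda_k\bar{G}$ the product of column $j$ of $G$ and row $j+2$ of $\bar{G}$.
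The upper triangular part of this product is supported on the indices $j,j+1,j+2$, where it equals
\begin{equation*}
	\left(\begin{bmatrix}1\\-w_j\\ *\end{bmatrix}\begin{bmatrix}*&w_{j+1}&1\end{bmatrix}\right)_{+}
	= \begin{bmatrix}*&w_{j+1}&1\\&-w_jw_{j+1}&-w_j\\&&*\end{bmatrix}.
\end{equation*}
The blocks with odd $j$ add up to $B$, and those with even $j$ to $B_2$.
Therefore
\begin{equation}\label{Eq:Entries}\begin{aligned}
	B_{2i-1,2i} &= v_i,& \varphi_{2i-1} &= sv_i-v_{i-1},& sb_{2i-1} &= c_{2i-1}+v_{i-1}x_i,\\
	B_{2i,2i+1} &= -x_i,& \varphi_{2i} &= x_{i+1}-sx_i,& b_{2i} &= -x_iv_i.
\end{aligned}\end{equation}
Here $b_{2i-1}$ is found from $sB=D-\mathcal{M}-B_2$, so the starred entries are not needed.
Substituting \eqref{Eq:Entries} and \eqref{Eq:c} into \eqref{Eq:Super}, we get \eqref{Eq:Chain_v} for $j=2i-1$ and \eqref{Eq:Chain_x} for $j=2i$.
The relation \eqref{Eq:Rel} is \eqref{Eq:Trace}.
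\end{proof}

\begin{remark}
The chain is the whole of the Lax equation.
Indeed, define $B$ and $\Phi$ by \eqref{Eq:Entries}, with second superdiagonals $\Lambda_1$ and $s\Lambda_1+\Lambda_2$.
The second superdiagonal of \eqref{Eq:Lax} reduces to the identities
\begin{equation*}
	v_i\varphi_{2i}+x_i\varphi_{2i-1} = v_ix_{i+1}-v_{i-1}x_i,\quad
	x_i\varphi_{2i+1}+v_{i+1}\varphi_{2i} = x_{i+1}v_{i+1}-x_iv_i.
\end{equation*}
The third repeats the formulas for $\varphi_j$, and the fourth is $[\Lambda_1,\Lambda_2]=0$.
\end{remark}

\subsection{Hamiltonian system}

The right-hand sides of \eqref{Eq:Chain_v} and \eqref{Eq:Chain_x} are $\partial F/\partial x_i$ and $\partial F/\partial v_i$, where
\begin{equation*}
	F = \sum_{i=0}^{n}\Bigl\{\frac12v_i^2(s^2x_i^2-x_{i+1}^2) + v_i(c_{2i}sx_i-c_{2i+1}x_{i+1})\Bigr\}.
\end{equation*}
Put $y_i=\varphi_{2i-1}=sv_i-v_{i-1}$.
Since $(s^m-1)v_i=\sum_{j=0}^{n}s^jy_{i+j+1}$, we may regard $F$ as a polynomial in $x,y$.

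\begin{theorem}\label{Thm:Ham}
With the bracket $\{y_i,x_j\}=m\delta_{i,j}$, $\{x_i,x_j\}=\{y_i,y_j\}=0$, the similarity reduction takes the form
\begin{equation*}
	x_i' = \{\mathcal{H},x_i\},\quad
	y_i' = \{\mathcal{H},y_i\},\quad
	\mathcal{H} = -\frac{F}{ms},\qquad
	\sum_{i=0}^{n}x_iy_i = -m\eta.
\end{equation*}
\end{theorem}

\begin{proof}
Equation \eqref{Eq:Chain_v} is $sy_i'=\partial F/\partial x_i$.
As $\partial/\partial v_i=s\,\partial/\partial y_i-\partial/\partial y_{i+1}$, equation \eqref{Eq:Chain_x} says that $\xi_i=sx_i'+\partial F/\partial y_i$ satisfies $\xi_{i+1}=s\xi_i$.
By periodicity and $s^m\neq1$, this means $\xi_i=0$.
The last relation is \eqref{Eq:Rel}.
\end{proof}

\begin{remark}
To compare with \cite[Theorem 3.2]{S1}, put $z_i=x_iy_i$ and $\hat\kappa_i=\kappa_{2i-2}-\kappa_{2i-1}$.
Collecting the terms in $x_i$ gives $F=\sum_i\{c_{2i-1}z_i-\frac12z_i^2+s(z_i+m\alpha_{2i-1})x_iv_i\}$.
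Subtract $(\sum_iz_i+m\eta)^2/(2m^2s)$ from $\mathcal{H}$, which does not change the flow under the relation.
Up to a function of $s$, the result is
\begin{equation*}
	\frac{n}{2m^2s}\sum_i(z_i+2\hat\kappa_i)z_i - \frac{1}{m^2s}\sum_{i\neq j}\Bigl(\frac{z_j}{2}+\hat\kappa_j\Bigr)z_i - \frac1m\sum_i(z_i+m\alpha_{2i-1})x_iv_i.
\end{equation*}
This is the Hamiltonian of \cite{S1}, except that $z_j$ is printed there in place of $z_j/2$.
\end{remark}

\subsection{Coupled sixth Painlev\'{e} Hamiltonian}

Noting that $x_0=w_{2n+1}$, we set
\begin{equation}\label{Eq:qp}
	t = s^{-m},\quad
	q_i = \frac{x_i}{s^ix_0},\quad
	p_i = \frac{s^ix_0\varphi_{2i-1}}{m}.
\end{equation}
Thus $q_0=1$ and $q_{n+1}=t$.

\begin{theorem}\label{Thm:Main}
The functions $q_i,p_i$ $(i=1,\ldots,n)$ solve $P_{(n+1,n+1)}$.
Moreover,
\begin{equation}\label{Eq:w}\begin{split}
	t(t-1)\frac{d}{dt}\log w_{2n+1} &= -\sum_{i=1}^{n}\{(q_i-1)(q_i-t)p_i+\alpha_{2i-1}q_i\} - \alpha_{2n+1}\\
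	&\quad + \frac{nt+n+2}{n+1}\eta + (t-1)\sum_{i=0}^{n}\frac{2i-n}{2n+2}(\alpha_{2i-1}+\alpha_{2i}).
\end{split}\end{equation}
\end{theorem}

\begin{proof}
{\it The rescaled chain.}
Let a dot denote $t\,d/dt=-(s/m)\,d/ds$, and put
\begin{equation*}
	r_i = \frac{s^{i+1}x_0v_i}{m},\quad
	\lambda = \frac{c_0}{m} - \frac{\dot{x}_0}{x_0},\quad
	\beta_j = \alpha_0+\cdots+\alpha_{j-1}.
\end{equation*}
Then $p_i=r_i-r_{i-1}$.
By \eqref{Eq:c}, $c_j+i=c_0+m\beta_j$ for $j=2i-1,2i$.
So Lemma \ref{Lem:Chain} becomes
\begin{equation}\label{Eq:Chain_qr}\begin{aligned}
	\dot{r}_{i-1}-\dot{r}_i &= q_i(r_i^2-r_{i-1}^2) + (\lambda+\beta_{2i})r_i - (\lambda+\beta_{2i-1})r_{i-1}&& (1\leq i\leq n),\\
	\dot{q}_i-\dot{q}_{i+1} &= r_i(q_i^2-q_{i+1}^2) + (\lambda+\beta_{2i})q_i - (\lambda+\beta_{2i+1})q_{i+1}&& (0\leq i\leq n),
\end{aligned}\end{equation}
together with
\begin{equation}\label{Eq:eta}
	\eta = \sum_{i=0}^{n}r_i(q_{i+1}-q_i) = tr_n - r_0 - \sum_{j=1}^{n}q_jp_j.
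\end{equation}
For fixed $t$, regard $\eta$ as the function \eqref{Eq:eta} of $q_1,\ldots,q_n,r_0,\ldots,r_n$, and define
\begin{equation*}
	K = \sum_{i=0}^{n}\Bigl(\frac12\Delta_ir_i^2+\varepsilon_ir_i\Bigr),\quad
	\Delta_i = q_i^2-q_{i+1}^2,\quad
	\varepsilon_i = \beta_{2i}q_i-\beta_{2i+1}q_{i+1}+t\delta_{i,n}.
\end{equation*}
The equations \eqref{Eq:Chain_qr} are the coefficients of $\dd q_i$ and $\dd r_i$ in
\begin{equation}\label{Eq:Form}
	\sum_{j=1}^{n}(\dot{q}_j\,\dd p_j-\dot{p}_j\,\dd q_j) = \dd K - \lambda\,\dd\eta;
\end{equation}
the term $t\delta_{i,n}$ accounts for $\dot{q}_{n+1}=t$.
Inserting $r_n=r_i+\sum_{j>i}p_j$ and $r_0=r_i-\sum_{j\leq i}p_j$ into \eqref{Eq:eta}, we find
\begin{equation}\label{Eq:r}
	(t-1)r_i = \eta + \sum_{j=1}^{n}\gamma_{ij}p_j,\quad
	\gamma_{ij} = \begin{cases}q_j-t&(i<j),\\ q_j-1&(i\geq j).\end{cases}
\end{equation}
Hence $(q,p,\eta)$ is another system of coordinates, in which \eqref{Eq:Form} reads
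\begin{equation}\label{Eq:Canon}
	\dot{q}_j = \frac{\partial K}{\partial p_j},\quad
	\dot{p}_j = -\frac{\partial K}{\partial q_j},\quad
	\lambda = \frac{\partial K}{\partial\eta}.
\end{equation}

{\it Telescoping.}
By \eqref{Eq:r},
\begin{equation*}
	(t-1)K = \frac{1}{2(t-1)}\sum_i\Delta_i\Bigl(\eta+\sum_j\gamma_{ij}p_j\Bigr)^2 + \sum_i\varepsilon_i\Bigl(\eta+\sum_j\gamma_{ij}p_j\Bigr).
\end{equation*}
We sum over $i$ on each interval where the $\gamma_{ij}$ are constant.
This gives $\sum_i\Delta_i=1-t^2$ and, for $j\leq l$,
\begin{align*}
	\sum_i\Delta_i\gamma_{ij} &= (1-q_j^2)(q_j-t)+(q_j^2-t^2)(q_j-1) = (t-1)(q_j-1)(q_j-t),\\
	\sum_i\Delta_i\gamma_{ij}\gamma_{il} &= (q_j-1)(q_l-t)\bigl\{-(q_j+1)(q_j-t)+(q_j^2-q_l^2)+(q_l+t)(q_l-1)\bigr\}\\
	&= (t-1)(q_j-1)(q_l-t)(q_j+q_l).
\end{align*}
In the next formulas $l$ runs over $1,\ldots,n+1$.
We have $\sum_i\varepsilon_i=\sum_l\alpha_{2l-1}q_l$ and
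\begin{equation*}
	\sum_{i<j}\varepsilon_i = \sum_{l<j}\alpha_{2l-1}(q_l-q_j)-\sigma_jq_j,\quad
	\sum_{i\geq j}\varepsilon_i = \sum_{l>j}\alpha_{2l-1}(q_l-q_j)-(\tau_j-1)q_j.
\end{equation*}
Write $q_l-q_j$ as $(q_l-1)-(q_j-1)$ in the former and as $(q_l-t)-(q_j-t)$ in the latter.
Then
\begin{align*}
	\sum_i\varepsilon_i\gamma_{ij} &= \sum_{l<j}\alpha_{2l-1}(q_l-1)(q_j-t) + \sum_{l>j}\alpha_{2l-1}(q_j-1)(q_l-t)\\
	&\quad - \sum_{l\neq j}\alpha_{2l-1}(q_j-1)(q_j-t) - \sigma_jq_j(q_j-t) - (\tau_j-1)q_j(q_j-1).
\end{align*}
These sums are the coefficients of \eqref{Eq:H}, term by term, and we obtain
\begin{equation*}
	(t-1)K = t(t-1)H + \alpha_{2n+1}t\eta - \frac{t+1}{2}\eta^2.
\end{equation*}
Therefore the first two equations of \eqref{Eq:Canon} are $P_{(n+1,n+1)}$.

{\it The equation for $w_{2n+1}$.}
The third equation of \eqref{Eq:Canon} is now
\begin{equation}\label{Eq:lambda}
	(t-1)\lambda = \sum_{j=1}^{n}\{(q_j-1)(q_j-t)p_j+\alpha_{2j-1}q_j\} + \alpha_{2n+1}t - (t+1)\eta.
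\end{equation}
By \eqref{Eq:c} and summation by parts,
\begin{equation*}
	\sum_{i=0}^{n}\Bigl(i-\frac n2\Bigr)(\alpha_{2i-1}+\alpha_{2i})
	= \frac1m\sum_{i=0}^{n}i(c_{2i+1}-c_{2i-1})
	= c_{2n+1}+\eta = c_0-m\alpha_{2n+1}+\eta.
\end{equation*}
Inserting these values of $\lambda$ and $c_0$ into $\dot{x}_0/x_0=c_0/m-\lambda$ gives \eqref{Eq:w}.
\end{proof}

\begin{remark}
The last sum of \eqref{Eq:w} is printed with the opposite sign in \cite[Theorem 3.3]{S1}.
For $n=2$, formula \eqref{Eq:w} agrees with \cite[Section 5.1]{FS1} after a shift of the indices by $2$.
\end{remark}

\begin{remark}\label{Rem:Open}
Periodicity was needed only for \eqref{Eq:w}.
The derivation of $P_{(n+1,n+1)}$ used \eqref{Eq:Chain_v} for $1\leq i\leq n$, \eqref{Eq:Chain_x} for $0\leq i\leq n$, the relation \eqref{Eq:Rel}, the formulas \eqref{Eq:c} for $\alpha_0,\ldots,\alpha_{2n}$, and the equalities $\sum\alpha_j=1$ and $q_{n+1}=t$.
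Given these, $m$ may be any positive integer.
\end{remark}

\appendix

% Section A
\section{The other partitions}\label{Sec:Other}

Let $n\geq2$, as the formulas for $\Lambda_1,\Lambda_2$ in \cite[Appendix A]{S1} require.
The part $1$ of each partition corresponds to the index $0$ modulo $L$, which $\Lambda_1$ and $\Lambda_2$ skip.
We put
\begin{equation*}
	\mu = \bar{G}_{1,0},\quad
	\nu = G_{0,-1},\quad\text{so that}\quad
	G_{1,-1}+\bar{G}_{1,-1} = -\mu\nu.
\end{equation*}
The parameters are expressed through $D$ and $\kappa$, so that they do not depend on the normalization of $\vartheta$ and $\rho$.
The coefficient $\varphi_{j,1}$ of \cite{S1} is our $\Phi_{j,j+2}$.

\subsection{Partition $(n,n,1)$}

Here $L=2n+1$, $d_2=1$, $D_{j+L}=D_j-n$ and
\begin{equation*}
	\Lambda_1 = \sum_{i=1}^{n-1}E_{2i-1,2i+1}+E_{-2,1},\quad
	\Lambda_2 = \sum_{i=1}^{n-1}E_{2i,2i+2}+E_{-1,2}.
\end{equation*}

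\begin{theorem}\label{Thm:nn1}
Let $m=n$, $x_i=w_{2i-1}$ $(1\leq i\leq n)$ and $sx_0=w_1-\varphi_0/\Phi_{0,2}$.
Then the variables \eqref{Eq:qp} solve $P_{(n+1,n+1)}$ with
\begin{gather*}
	n\alpha_j = k_j-k_{j+1}\quad (0\leq j<2n),\quad
	n\alpha_{2n} = k_{-1}-D_0,\quad
	n\alpha_{2n+1} = D_0-k_0,\\
	n\eta = \sum_{i=1}^{n}(k_{2i-1}-D_{2i-1}).
\end{gather*}
\end{theorem}

In \cite[Theorem A.1]{S1}, the expressions for $\alpha_{2n}$ and $\alpha_{2n+1}$ are interchanged.

\begin{proof}
Put $v_i=w_{2i}$ for $1\leq i<n$.
The terms $E_{-2,1}$ and $E_{-1,2}$ contribute to $B$ and $B_2$ the upper triangular parts of
\begin{equation*}
	{}^{t}[1,-x_n,-\nu x_0,*]\,[*,v_n,\mu,1]\quad\text{and}\quad
	{}^{t}[1,\nu,-v_0,*]\,[*,\zeta,x_1,1],
\end{equation*}
on the indices $-2,\ldots,1$ and $-1,\ldots,2$ respectively.
We take this as the definition of $x_0,v_0,v_n,\zeta$.
Then $\mu\nu=v_0-v_n$ and
\begin{gather*}
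	\Phi_{0,2} = \nu,\quad
	\varphi_0 = \nu(x_1-sx_0),\quad
	\varphi_{-1} = \zeta-s\mu x_n,\quad
	\Phi_{-1,1} = x_1-sx_n,\\
	D_0-k_0 = \nu\zeta-s\mu\nu x_0.
\end{gather*}
In particular, $x_0$ is as in the statement.

Define $c_1,\ldots,c_{2n}$ as in Section \ref{Sec:Main}, and set $c_0=D_1+1-k_0$, $c_{2n+1}=D_1-D_0$ and $x_{n+1}=sx_0$.
Then $q_{n+1}=t$, $\sum\alpha_j=1$, and \eqref{Eq:c} holds for $\alpha_0,\ldots,\alpha_{2n}$.
The formulas \eqref{Eq:Entries} remain true for all entries with both indices in $1,\ldots,2n$.
They give \eqref{Eq:Chain_v} for $1\leq i\leq n$ and \eqref{Eq:Chain_x} for $1\leq i<n$.
Since $b_0=x_0(v_n-v_0)$, the trace relation \eqref{Eq:Trace} is again \eqref{Eq:Rel}.

The $(0,2)$ entry of \eqref{Eq:Lax} is $\nu'=(b_0+x_0v_0)\nu$.
Hence the entries $(0,1)$ and $(-1,1)$ read
\begin{align*}
	(x_1-sx_0)' &= -(x_0v_0+b_1)(x_1-sx_0) - (k_0-k_1)x_0,\\
	(x_1-sx_n)' &= -(x_nv_n+b_1)(x_1-sx_n) - (k_{-1}-k_1)x_n - \mu\nu x_1x_n + \nu\zeta x_0.
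\end{align*}
As $sb_1=c_1+v_0x_1$, the first is \eqref{Eq:Chain_x} for $i=0$.
When it is subtracted from the second, $x_1$ and $v_0$ cancel, leaving
\begin{equation*}
	(x_{n+1}-sx_n)' = sv_n(x_n^2-x_0^2) + (c_{2n}-1)x_n - c_{2n+1}x_0.
\end{equation*}
This is \eqref{Eq:Chain_x} for $i=n$, and Remark \ref{Rem:Open} applies.
\end{proof}

\subsection{Partitions $(2n,1)$ and $(2n-1,1)$}

For the partition $(m,1)$ with $m=2n$ or $2n-1$, we have $L=m+1$, $d_2=2$, $D_{j+L}=D_j-m$ and
\begin{equation*}
	\Lambda_1 = \sum_{j=1}^{m-1}E_{j,j+1}+E_{-1,1},\quad
	\Lambda_2 = \Lambda_1^2.
\end{equation*}
Define
\begin{gather*}
	\psi_j = \varphi_j\ \ (1\leq j<m),\quad
	\psi_m = \frac{2\varphi_m}{\Phi_{-2,0}},\quad
	\psi_{m+1} = \frac{\Phi_{-2,0}\Phi_{0,2}}{2},\quad
	\psi_{m+2} = \Phi_{-1,1}-\psi_m,\\
	a_j = k_j-k_{j+1}\ \ (1\leq j\leq m),\quad
	a_{m+1} = k_0-D_0,\quad
	a_{m+2} = D_0-k_1.
\end{gather*}
This time we meet the dressing chain of period $m+2$.

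\begin{lemma}
There are functions $g_1,\ldots,g_{m+2}$ with sum $ms/2$ such that, with $g_{m+3}=g_1$,
\begin{equation}\label{Eq:Dress}
	\psi_j = g_j+g_{j+1},\quad
	\psi_j' = \frac12(g_j-g_{j+1})\psi_j+a_j\quad (1\leq j\leq m+2).
\end{equation}
\end{lemma}

\begin{proof}
Above the diagonal, $B$ equals $\Lambda_1+\mu E_{-1,0}+\nu E_{0,1}$.
Also $b_0=\mu\nu$, $\Phi_{-2,0}=2\mu$ and $\Phi_{0,2}=2\nu$.
For $j\notin L\mathbb{Z}$, let $j^{\pm}$ be its neighbours in $\mathbb{Z}\setminus L\mathbb{Z}$.
Then
\begin{equation*}
	b_j = G_{j,j^-}+\bar{G}_{j^+,j},\quad
	(B_2)_{j,j^+} = G_{j,j^-}+\bar{G}_{j^{++},j^+} = b_j+b_{j^+}-(G+\bar{G})_{j^+,j}.
\end{equation*}
With $g_j=2b_j+s/2$ $(0\leq j\leq m)$, it follows that $\varphi_j=g_j+g_{j+1}$ for $1\leq j<m$ and $\Phi_{-1,1}=g_m+g_1+2\mu\nu$.
Put $g_{m+1}=\psi_m-g_m$ and $g_{m+2}=2\mu\nu-g_{m+1}$.
Then the first formula of \eqref{Eq:Dress} holds for all $j$, and the sum is $ms/2$ by \eqref{Eq:Trace}.

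For $j<m$, the differential equation is \eqref{Eq:Super}.
The entries $(-2,0)$, $(0,2)$ and $(-1,0)$ of \eqref{Eq:Lax} are
\begin{equation*}
	2\mu' = \varphi_m-(g_0+g_m)\mu,\quad
	2\nu' = (g_0+g_1)\nu-\varphi_0,\quad
	\varphi_m' = \frac12(g_m-g_0)\varphi_m+a_m\mu.
\end{equation*}
The first and third give the equation for $\psi_m=\varphi_m/\mu$.
Next, the entries $(0,0)$, $(0,1)$, $(-1,0)$ and $(-1,1)$ of $B_2$ are
\begin{equation*}
	\mu G_{0,-2}+\nu\bar{G}_{2,0},\quad
	G_{0,-2}+\nu w_1,\quad
	\bar{G}_{2,0}-\mu w_{-2},\quad
	w_1-w_{-2}.
\end{equation*}
So $X_{0,0}=\mu X_{0,1}+\nu X_{-1,0}-\mu\nu X_{-1,1}$ holds for $X=B_2$, as it does for $X=B$.
For $X=sB+2B_2$ it says $\mu\varphi_0=\mu\nu\psi_{m+2}-a_{m+1}$.
Therefore
\begin{equation*}
	(2\mu\nu)' = \mu\nu(\psi_m-g_m+g_1)-\mu\varphi_0 = \mu\nu(g_{m+1}-g_{m+2})+a_{m+1},
\end{equation*}
which is the equation for $\psi_{m+1}$.
The last equation follows from the others, because $\sum\psi_j=ms$, $\sum a_j=m$ and $\sum(g_j^2-g_{j+1}^2)=0$.
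\end{proof}

The passage from this chain to canonical coordinates is known \cite{Adl,NY}; we include it to fix the constants.
If $m=2n-1$, we first reverse the numbering, replacing $(\psi_j,a_j,g_j)$ by $(\psi_{m+3-j},a_{m+3-j},g_{m+4-j})$.
This changes $\frac12$ into $-\frac12$ in \eqref{Eq:Dress}.
In both cases we then set
\begin{equation*}
	Q_i = \sum_{j=1}^{i}\psi_{2j},\quad
	P_i = \psi_{2i+1},\quad
	\alpha_i = \frac{a_{i+1}}{m},\quad
	A_i = \sum_{j=1}^{i}\alpha_{2j-1}.
\end{equation*}

\begin{theorem}\label{Thm:m1}
For $m=2n$, the variables $t=-ns^2/4$, $q_i=Q_i/(ns)$, $p_i=sP_i/4$ solve the system $P_{(2n+2)}$, whose Hamiltonian is given by
\begin{equation*}
	tH_{(2n+2)} = \sum_{i=1}^{n}\{q_i(q_i-1)p_i(p_i+t)+\alpha_{2i}tq_i+A_ip_i-A_{n+1}q_ip_i\} + 2\sum_{i<j}q_ip_i(q_j-1)p_j.
\end{equation*}
For $m=2n-1$, the variables $t=\sqrt{2m}\,s/2$, $q_i=-Q_i/\sqrt{2m}$, $p_i=P_i/\sqrt{2m}$ solve the system $P_{(2n+1)}$, whose Hamiltonian is
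\begin{equation*}
	H_{(2n+1)} = \sum_{i=1}^{n}\{q_ip_i(p_i-q_i-t)-\alpha_{2i}q_i-A_ip_i\} + 2\sum_{i<j}q_ip_ip_j.
\end{equation*}
\end{theorem}

\begin{proof}
Below, $j$ runs over $1,\ldots,n$.
Put $\chi=g_2+\sum_jP_j$.
The first formula of \eqref{Eq:Dress} gives $g_{2i}=\chi-Q_{i-1}-\sum_{j\geq i}P_j$ and $g_{2i+1}=Q_i-\chi+\sum_{j\geq i}P_j$.
Hence, with the upper sign for even $m$,
\begin{align*}
	Q_i' &= \pm\Bigl(\chi Q_i-\frac12Q_i^2-\sum_jP_jQ_{\min(i,j)}\Bigr)+mA_i,\\
	P_i' &= \pm P_i\Bigl(Q_i-\chi+\frac12P_i+\sum_{j>i}P_j\Bigr)+m\alpha_{2i}.
\end{align*}
If $m=2n$, the first equation also holds for $Q_{n+1}=ns$, and yields $s\chi/2=\frac12-t-A_{n+1}+2\sum_jq_jp_j$.
Thus
\begin{align*}
	t\frac{dq_i}{dt} &= tq_i(q_i-1)-A_{n+1}q_i+A_i+2\sum_jp_j(q_iq_j-q_{\min(i,j)}),\\
	t\frac{dp_i}{dt} &= p_i\Bigl(t-2tq_i+A_{n+1}+p_i+2\sum_{j>i}p_j-2\sum_jq_jp_j\Bigr)-\alpha_{2i}t.
\end{align*}
If $m=2n-1$, then $\chi=g_2+\cdots+g_{m+3}=ms/2$, and
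\begin{equation*}
	\frac{dq_i}{dt} = -q_i(q_i+t)-A_i+2\sum_jp_jq_{\min(i,j)},\quad
	\frac{dp_i}{dt} = p_i\Bigl(2q_i+t-p_i-2\sum_{j>i}p_j\Bigr)+\alpha_{2i}.
\end{equation*}
These are Hamilton's equations for $H_{(2n+2)}$ and $H_{(2n+1)}$.
\end{proof}

\end{document}
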